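\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
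\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nm}{Nm}

\title[Quadratic Euler characteristics of symmetric products]{Quadratic Euler characteristics of symmetric products: a formula over every field of characteristic not two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-projective variety $X$ over a field $k$ of characteristic $\neq2$ has a compactly supported Euler characteristic in the Grothendieck--Witt ring of $k$. We give a closed formula for the Euler characteristics of all symmetric products of $X$ in terms of that of $X$. This proves the conjecture of Bejleri and McKean in full and shows that the power structure of Pajwani and P\'al is the geometric one. In odd characteristic the proof uses no resolution of singularities, applies in every dimension and includes the wild quotients. In analogy with the homological formula of Semikina and Zagier, the configuration spaces of $X$ define classes in a Pontryagin ring dual to the Witt invariants of the symmetric groups, and we determine these classes by an averaging formula without denominators and a cycle decomposition.
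\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Macdonald~\cite{Mac}, the Euler numbers of the symmetric products $X(n)=X^n/S_n$ satisfy
\begin{equation}\label{eq:Macdonald}
\sum_{n\ge0}e(X(n))\,t^n\;=\;(1-t)^{-e(X)}.
\end{equation}
Hirzebruch found a companion formula for the signature (see~\cite{Zag}). Both can be proved by averaging over $S_n$ and splitting each permutation into cycles. Semikina and Zagier~\cite{SZ} recently showed that the same two steps compute the whole $L$-class, once it is regarded as an element of a Pontryagin ring in homology.

For a quasi-projective variety $X$ over a field $k$ of characteristic $\ne2$, the $\ell$-adic Euler number $e(X)$ is the rank of a virtual quadratic form $\chi_c(X)\in\GW(k)$, the \emph{compactly supported $\A^1$-Euler characteristic}. Pajwani and P\'al~\cite{PP} constructed the only possible candidate for a refinement of~\eqref{eq:Macdonald}. It is the homomorphism $q\mapsto\sum a_n(q)t^n$ from $\GW(k)$ to $1+t\,\GW(k)[[t]]$ with
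\begin{equation}\label{eq:PP}
a_n(\qf{a})\;=\;\qf{a^n}+\tbinom n2\bigl(\qf2+\qf a-\qf1-\qf{2a}\bigr),
\end{equation}
and they left open whether $\chi_c(X(n))=a_n(\chi_c(X))$. Bejleri and McKean~\cite[Conjecture~1.1]{BM} conjectured the equivalent statement that, over every field of characteristic $\neq2$, the vanishing of $\chi_c(X)$ implies that of $\chi_c(X(n))$ for all $n\ge1$.

The classical argument meets two obstacles. It divides by $n!$, whereas the conjecture is about the $2$-primary torsion of $\GW(k)$. Moreover, in characteristic $p$ the quotient $X^n\to X(n)$ is wild for $n\ge p$, and there is no resolution of singularities with which to reduce to the intersection forms of smooth projective varieties. In this paper we overcome both.

Let $\lambda_z$ be the generating series of the exterior powers on $\GW(k)$, and let $\gamma_z=\lambda_{z/(1-z)}=\sum\gamma^iz^i$. Put
\begin{equation}\label{eq:E}
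\E(q;z)\;\coloneqq\;\sum_{i\ge0}\gamma^i\bigl(\qf2(q-\rk q)\bigr)\,\qf2^i\,z^i .
\end{equation}
This series is exponential in $q$, in the sense that $\E(q+q';z)=\E(q;z)\,\E(q';z)$.

\begin{introthm}\label{thmA}
Let $k$ be any field of characteristic $\ne2$ and $X$ any quasi-projective variety over $k$. Then
\begin{equation}\label{eq:A}
\sum_{n\ge0}\chi_c(X(n))\,t^n\;=\;(1-t)^{-e(X)}\cdot\E\Bigl(\chi_c(X);\frac t{1+t}\Bigr)\ \in\ \GW(k)[[t]].
\end{equation}
In particular, the conjecture of Bejleri and McKean is true, and $\chi_c(X(n))=a_n(\chi_c(X))$ for all $n$.
\end{introthm}

If $k=\mathbb R$ and $\chi_c(X)$ has signature $\sigma$, the signature of the right-hand side is $(1-t^2)^{-e(X)/2}\bigl(\frac{1+t}{1-t}\bigr)^{\sigma/2}$, which is the expression in Hirzebruch's formula.

The proof determines a homology class of which the Euler characteristic is only the degree. Let $C(n)\subset X(n)$ be the space of configurations of $n$ distinct points. Each of its points carries an \'etale algebra of degree $n$, so every invariant of such algebras with values in the Witt ring can be integrated over $C(n)$. This defines an element $\varepsilon_n(X)$ of the dual $\cP_n$ of the module of invariants. The product of algebras makes $\bigoplus\cP_n$ a ring, which we identify in Section~\ref{Sect2} with $\W(k)[x,y]$, where $x\in\cP_1$ and $y\in\cP_2$.

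\begin{introthm}\label{thmB}
With $k$ and $X$ as in Theorem~\ref{thmA},
\begin{equation}\label{eq:B}
\sum_{n\ge0}\varepsilon_n(X)\;=\;(1+x)^{e(X)}\cdot\E\Bigl(\chi_c(X);\frac{x+y}{(1+x)^2}\Bigr)\ \in\ \W(k)[[x,y]].
\end{equation}
\end{introthm}

Our substitute for division by $2$ is twisting by a generic quadratic extension. For this reason the cycle decomposition leaves us with a twisted cycle, whose contribution is given by the following fixed point formula.

\begin{introthm}\label{thmC}
Let $L/k$ be a quadratic extension of fields of characteristic $\neq2$ and $V$ a quasi-projective variety over $k$. Let $\tau$ be the involution of the Weil restriction $R_{L/k}(V_L)$ induced by the Galois group. Then the trace of $\tau$ on the compactly supported motivic spectrum of $R_{L/k}(V_L)$ is $\chi_c(V)$.
\end{introthm}

Here $V$ may be singular and non-proper. In this generality the trace of an involution need not be the Euler characteristic of its fixed locus, even if that locus is empty (Remark~\ref{rem:conic}). In odd characteristic we prove Theorem~\ref{thmC} by deforming the twist along a cyclotomic cover of the projective line.

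\subsection*{Earlier results.}
Pajwani and P\'al~\cite{PP} proved the formula $\chi_c(X(n))=a_n(\chi_c(X))$ in dimension zero. Pajwani, Rohrbach and Viergever~\cite{PRV} extended it to a class containing the cellular and linear varieties, and Br\"oring and Viergever~\cite{BV} treated curves; see also the survey~\cite{Br}. Bejleri and McKean~\cite{BM} proved their conjecture modulo torsion, and hence over pythagorean fields. The two observations behind our last step come from these papers: it suffices to show that $\chi_c(X(n))$ depends only on $\chi_c(X)$~\cite{BM}, and $\GW(k)$ is generated by the trace forms of algebras of degree at most two~\cite{PP}. Serre's splitting principle was already applied to the problem in~\cite{PP}. Our proof follows the classical steps (average, decompose into cycles, compute for one cycle) used in~\cite{SZ}, and Theorem~\ref{thmB} is an analogue of the homological formula proved there.

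\subsection*{Overview.}
Section~\ref{Sect1} recalls the properties of motivic traces and proves the averaging formula. Section~\ref{Sect2} describes the Pontryagin ring. In Section~\ref{Sect3} we show, assuming Theorem~\ref{thmC}, that the error terms in the averaging formula vanish for coloured configuration spaces. Theorem~\ref{thmC} is proved in Section~\ref{Sect4}, which is independent of Sections~\ref{Sect2} and~\ref{Sect3}. Sections~\ref{Sect5} and~\ref{Sect6} complete the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{conv}
All fields have characteristic $\ne2$, and $p$ is the exponential characteristic, so that $p=1$ in characteristic zero. A variety is a quasi-projective scheme over a field. We write $\qf a$ for the form $aT^2$, and $h=\qf1+\qf{-1}$.
\end{conv}

\section{Preliminaries}\label{Sect1}

\subsection*{Quadratic forms}
We use the following facts about a field $F$, for which we refer to~\cite{Lam}. We have $2\qf2=2$ in $\GW(F)$. The Witt ring $\W(F)=\GW(F)/\Z h$ has no odd torsion, and it is killed by $4$ if $p>1$. So an element of $\GW(F)[1/p]$ has a Witt class in $\W(F)$, and it is determined by this class and its rank. By Springer's theorem
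\begin{equation}\label{eq:Springer}
\W\bigl(F((\pi))\bigr)\;=\;\W(F)\oplus\qf\pi\,\W(F),
\end{equation}
and the second component is called the \emph{residue}. By Milnor's theorem, an element of $\W(F(T))$ whose residues at all closed points of $\A^1_F$ vanish lies in $\W(F)$. Finally, $\GW(F)$ injects into $\GW(F')$ if $F'$ is $F(T)$, or a union of extensions of odd degree such as the perfect closure.

\subsection*{Motivic traces}
Let $\SH(S)[1/p]$ be the stable motivic homotopy category with $p$ inverted, equipped with its six operations~\cite{CD,Hoy}. For a variety $\pi\colon X\to\Spec F$ put $M(X)=\pi_!\one_X$. This object is dualizable~\cite[Theorem~3.2.1]{EK}. It is contravariant for proper maps, it takes products to tensor products, and it commutes with field extensions. A finite universal homeomorphism induces an isomorphism on $M$~\cite[Theorem~2.1.1]{EK}, so nilpotents can always be ignored.

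By Morel's theorem $\End(\one_F)=\GW(F)[1/p]$ (see~\cite[Theorem~10.12]{BH} for imperfect fields). For an automorphism $g$ of $X$ and for $\xi\in\End(\one_X)$ we set
\[
\tr(g\,|\,X)\coloneqq\tr\bigl(g^*\colon M(X)\to M(X)\bigr),\qquad \int_X\xi\coloneqq\tr(\pi_!\xi).
\]
Then $\chi_c(X)=\tr(\mathrm{id}\,|\,X)=\int_X1$. It lies in $\GW(F)$ and has rank $e(X)$~\cite{BM}. If $X$ is finite \'etale, $\chi_c(X)$ is its trace form~\cite[Theorem~1.9]{Hoy}. Formula~\eqref{eq:Macdonald} holds for varieties, since the compactly supported $\Q_\ell$-cohomology of $X(n)$ is the graded symmetric power of that of $X$.

Traces are additive in cofibre sequences~\cite{May,GPS}. Hence for a closed subvariety $Z\subset X$ with complement $U$ we have
\begin{equation}\label{eq:add}
\int_X\xi=\int_Z\xi+\int_U\xi,\qquad \tr(g\,|\,X)=\tr(g\,|\,Z)+\tr(g\,|\,U),
\end{equation}
the latter provided that $gZ=Z$. As in any symmetric monoidal category, traces are cyclic and multiplicative, and for an automorphism $g$ of $V$ one has
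\begin{equation}\label{eq:shift}
\tr\bigl((v_1,\dots,v_r)\mapsto(gv_r,v_1,\dots,v_{r-1})\,\big|\,V^r\bigr)\;=\;\tr(g\,|\,V).
\end{equation}

We also need Hoyois's fixed point formula~\cite[Theorem~1.3]{Hoy}. Suppose that $X$ is smooth and projective, that the fixed scheme $X^g$ is smooth, and that $1-dg$ is invertible on its conormal bundle. Then
\begin{equation}\label{eq:Hoyois}
\tr(g\,|\,X)=\int_{X^g}\xi,
\end{equation}
where $\xi$ is an element whose value at each point is $\qf{\det(1-dg)}$, the determinant being taken on the conormal space. (Hoyois works with the duals of our objects, which does not change traces.) Here the \emph{value} of $\xi$ at a point is its pullback to the residue field.

\begin{lemma}\label{lem:pointwise}
If the value of $\xi\in\End(\one_X)$ at every point of the scheme $X$ is zero, then $\int_X\xi=0$.
\end{lemma}
\begin{proof}
We may assume that $X$ is reduced and non-empty. Since $\xi$ vanishes at a generic point, the continuity of $\SH$~\cite[Proposition~C.12]{Hoy} shows that it vanishes on a non-empty open subset. Now use~\eqref{eq:add} and noetherian induction.
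\end{proof}

\subsection*{The averaging formula}
A finite \'etale map $f\colon Y\to S$ of varieties induces both $f^*\colon M(S)\to M(Y)$ and a transfer $f_*\colon M(Y)\to M(S)$. These maps are functorial, are compatible with disjoint unions and satisfy base change. If $f$ is an isomorphism, they are inverse to each other. The composite $f_*f^*$ is induced by the element
\[
[Y]\colon\ \one_S\longrightarrow f_*f^*\one_S\simeq f_!f^!\one_S\longrightarrow\one_S
\]
of $\End(\one_S)$, whose value at a point is the trace form of the fibre~\cite[Theorem~1.9 and Section~5]{Hoy}.

Let $G$ be a finite group and $Y\to S$ a $G$-torsor of varieties. A finite $G$-set $A$ gives a finite \'etale cover $Y_A=(Y\times A)/G$ of $S$. The functor $A\mapsto Y_A$ preserves disjoint unions and fibre products.

\begin{proposition}\label{prop:average}
For every finite $G$-set $A$ there is a finite list of pairs $(A_i,g_i)$, where $A_i$ is an orbit in some power of $A$ and $g_i\ne1$ is an automorphism of the $G$-set $A_i$, such that
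\[
\int_S[Y_A]\;=\;\chi_c(Y_A)+\sum_i\tr(g_i\,|\,Y_{A_i}).
\]
\end{proposition}
\begin{proof}
For a $G$-set $B$ and an orbit $Z\subset B\times B$ with projections $a,b\colon Z\to B$, let $T(Z)$ be the trace of $a_*b^*$ on $M(Y_B)$. Let $f\colon Y_A\to S$ be the projection. Cyclicity and base change give
\[
\int_S[Y_A]=\tr(f_*f^*)=\tr(f^*f_*)=\sum_{Z\subset A\times A}T(Z).
\]
The orbits contained in the diagonal contribute $\chi_c(Y_A)$. If $a(Z)$ and $b(Z)$ are different orbits of $A$, then $a_*b^*$ is an off-diagonal block and $T(Z)=0$. It therefore suffices to prove the following claim: if $B$ is an orbit in a power of $A$ and $Z\subset B\times B$ is an orbit other than the diagonal, then $T(Z)$ is a sum of traces of the stated kind.

We use descending induction on $|B|$, which is at most $|G|$. If $|Z|=|B|$, then $a$ and $b$ are distinct bijections and $T(Z)=\tr(ba^{-1}\,|\,Y_B)$. Suppose that $|Z|>|B|$. By cyclicity $T(Z)$ is the trace of $b^*a_*$ on $M(Y_Z)$. By base change this is the sum of the $T(Z')$ over the orbits $Z'$ in
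\[
\{(z,z')\in Z\times Z\;:\;b(z)=a(z')\}.
\]
None of these is the diagonal, because $a(z)\neq b(z)$ for all $z\in Z$. As $Z$ is again an orbit in a power of $A$, the induction hypothesis applies.
\end{proof}

For $A=G$ the formula reads $\int_S[Y]=\sum_{g\in G}\tr(g\,|\,Y)$. On ranks this is the usual expression for $|G|\,e(S)$.

\begin{rem}\label{rem:conic}
The error terms do not vanish in general, although the $g_i$ act without fixed points. Let $\overline Y\to\mathbb P^1$ be the double cover $w^2=T^2-a$, with involution $g$, and let $Y\to S$ be its \'etale part. The fixed scheme has trace form $\qf2+\qf{2a}$. So~\eqref{eq:add} and~\eqref{eq:Hoyois} give
\[
\int_S[Y]-\chi_c(Y)=\tr(g\,|\,Y)=(\qf2-1)(\qf2+\qf{2a})=(1-\qf2)(1-\qf a).
\]
This is non-zero for $F=\Q$ and $a=3$, and also for $F=\F_3(a)$.
\end{rem}

\subsection*{Twists and Weil restriction}
Let $L/F$ be a quadratic field extension with Galois group $\Gamma=\{1,\iota\}$. The \emph{twist} of an $F$-variety $V$ with an action of $\Gamma$ is
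\[
V^{\tw}\coloneqq(V\times\Spec L)/\Gamma .
\]
Twisting preserves products, immersions and finite universal homeomorphisms. If the action is trivial, then $V^\tw=V$. If $V=V_1\sqcup\iota V_1$, then $V^\tw=V_1\times\Spec L$. Since $\iota$ has no fixed points on $\Spec L$, formula~\eqref{eq:Hoyois} and multiplicativity give
\begin{equation}\label{eq:galois}
\tr(g\times\iota\,|\,V_1\times\Spec L)=0
\end{equation}
for every automorphism $g$ of $V_1$.

For any $F$-variety $V$, let $\iota$ interchange the factors of $V\times V$. The twist $RV=(V\times V)^\tw$ is the Weil restriction of $V_L$, and the interchange descends to the involution $\tau$ of Theorem~\ref{thmC}.

\begin{lemma}\label{lem:norm}
If $\chi_c(V)=\chi_c(V')$, then $\chi_c(RV)=\chi_c(RV')$.
\end{lemma}
\begin{proof}
Bachmann and Hoyois~\cite[Sections~3 and~4]{BH} construct a symmetric monoidal functor $\Nm\colon\SH(L)\to\SH(F)$ which preserves filtered colimits. For a closed subscheme $Z$ of a smooth $L$-variety $U$, it sends the suspension spectrum of $U/(U\smallsetminus Z)$ to that of $R_{L/F}U/(R_{L/F}U\smallsetminus R_{L/F}Z)$~\cite[Proposition~3.13]{BH}.

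If $p>1$, the elements of rank zero in $\GW(F)$ are nilpotent, because $(\qf a-1)^3=4(\qf a-1)=0$. So $\Nm(p)$, which has rank $p^2$, is a unit in $\GW(F)[1/p]$. Hence $\Nm$ induces a symmetric monoidal functor $\SH(L)[1/p]\to\SH(F)[1/p]$, and this functor preserves traces.

Replacing $V$ by the disjoint union of the pieces of an affine stratification changes neither $\chi_c(V)$ nor $\chi_c(RV)$. So we may assume that $V$ is closed in $\A^d$ with $d$ even. By localization and purity, the suspension spectrum of $\A^d/(\A^d\smallsetminus V)$ is the $d$-fold $\mathbb P^1$-suspension of $M(V)$. Its Euler characteristic is therefore $\qf{-1}^d\chi_c(V)=\chi_c(V)$. The same holds for $RV\subset\A^{2d}$. Thus $\chi_c(RV)=\Nm(\chi_c(V)_L)$, which depends only on $\chi_c(V)$.
\end{proof}

\section{Witt invariants and their Pontryagin ring}\label{Sect2}

\subsection*{Invariants of \'etale algebras}
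Let $\cI_n$ be the $\W(k)$-algebra of \emph{Witt invariants} of $S_n$. An element of $\cI_n$ assigns a class in $\W(F)$ to each isomorphism class of \'etale algebras $E$ of degree $n$ over each field $F\supset k$, compatibly with field extensions. A finite $S_n$-set $A$ can be twisted by the $S_n$-torsor of $E$. This gives an \'etale algebra $E_A$, and the trace form of $E_A$ defines an invariant $q_A\in\cI_n$. Clearly $q_{A\times B}=q_Aq_B$.

Let $B_j$ be the set of $j$-element subsets of $\{1,\dots,n\}$, and put $b_j=q_{B_j}$. Then $b_0=1$ and $b_j=b_{n-j}$. The polynomial $b(E)=\sum_jb_j(E)\,u^jv^{n-j}$ satisfies
\begin{equation}\label{eq:grouplike}
b(E\times E')=b(E)\,b(E').
\end{equation}

\begin{lemma}\label{lem:basis}
The invariants $b_j$ with $0\le j\le n/2$ form a $\W(k)$-basis of $\cI_n$.
\end{lemma}
\begin{proof}
This is a variant of a theorem of Serre~\cite[Part~I, Section~29]{GMS}. Let $r=\lfloor n/2\rfloor$, and restrict invariants to the algebras
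\[
E=F^{\,n-2r}\times\prod_{i=1}^rF[T]/(T^2-a_i).
\]
Serre's splitting principle (loc.\ cit.) says that this restriction is injective. The Witt invariants of $r$ square classes $a_1,\dots,a_r$ form a free $\W(k)$-module on the square-free monomials in the $\qf{a_i}$~\cite[Part~I, Section~27]{GMS}, and hence also on the square-free monomials in $z_i=\qf2+\qf{2a_i}$. The image of $\cI_n$ consists of symmetric elements, so it lies in the free module on the elementary symmetric functions $\sigma_0,\dots,\sigma_r$ of the $z_i$. By~\eqref{eq:grouplike},
\[
b(E)=(u+v)^{n-2r}\prod_{i=1}^r(u^2+z_iuv+v^2).
\]
For $j\le r$, the invariant $b_j$ therefore restricts to $\sigma_j$ plus an integral combination of $\sigma_0,\dots,\sigma_{j-1}$. The lemma follows.
\end{proof}

\subsection*{The Pontryagin product}
Put $\cP_n=\Hom_{\W(k)}(\cI_n,\W(k))$. The proof of Lemma~\ref{lem:basis} shows that $\cI_n\otimes\cI_{n'}$ embeds into the invariants of pairs $(E,E')$. By~\eqref{eq:grouplike}, pullback along $(E,E')\mapsto E\times E'$ maps $\cI_{n+n'}$ into this submodule. The dual map is the \emph{Pontryagin product} $\cP_n\otimes\cP_{n'}\to\cP_{n+n'}$. Lemma~\ref{lem:basis} and~\eqref{eq:grouplike} show that
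\begin{equation}\label{eq:transform}
\cP_n\ni\varphi\longmapsto\sum_{j=0}^n\varphi(b_j)\,u^jv^{n-j}
\end{equation}
is a ring isomorphism from $\bigoplus\cP_n$ onto the symmetric polynomials in $u$ and $v$. We use it to identify $\bigoplus\cP_n$ with $\W(k)[x,y]$, where $x=u+v$ and $y=uv$.

\subsection*{The class of a configuration space}
Let $X$ be a variety over $k$ and $Y=\Conf^n(X)\subset X^n$ the space of $n$-tuples of distinct points. It is an $S_n$-torsor over $C(n)$.

\begin{lemma}\label{lem:class}
There is a unique $\varepsilon_n(X)\in\cP_n$ which sends $q_A$ to the Witt class of $\int_{C(n)}[Y_A]$ for every finite $S_n$-set $A$.
\end{lemma}
\begin{proof}
The $q_A$ span $\cI_n$ by Lemma~\ref{lem:basis}. Suppose that $\sum c_Aq_A=0$ in $\cI_n$, with coefficients $c_A\in\GW(k)$. The values of $\xi=\sum c_A[Y_A]$ all have Witt class zero, and they all have the same rank, say $2r$. Thus they are all equal to $rh$. By Lemma~\ref{lem:pointwise} we get $\int\xi=rh\,\chi_c(C(n))$, whose Witt class is zero.
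\end{proof}

\section{Cycle decomposition}\label{Sect3}

In this section $X$ is a variety over a field $F$, and $L/F$ is a quadratic extension with group $\Gamma=\{1,\iota\}$.

\subsection*{Coloured configurations}
\begin{definition}
A \emph{palette} is a finite $\Gamma$-set $I$ of colours together with a $\Gamma$-invariant function $m\colon I\to\Z_{>0}$. Its \emph{weight} is $|m|=\sum m_i$. We write $\Aut(m)$ for the group of permutations of $I$ which preserve $m$ and commute with $\iota$.
\end{definition}

Put $X(m)=\prod_{i\in I}X(m_i)$. Let $C(m)\subset X(m)$ be the open subset where all $|m|$ points are distinct. The groups $\Gamma$ and $\Aut(m)$ act on both varieties by permuting the colours, so $\Aut(m)$ acts on their twists.

A geometric point of $X(m)$ is a finitely supported function from the geometric points of $X$ to $\N^I$, with sum $m$. Its \emph{type} is the function $\nu$ on $\N^I\smallsetminus\{0\}$ which counts how often each value is taken. We regard $\nu$ as a positive function on its support $J_\nu$, so that $C(\nu)$ is defined. If $\iota\nu=\nu$, then $(J_\nu,\nu)$ is a palette. Otherwise we make it a palette by letting $\Gamma$ act trivially.

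We have $|\nu|\le|m|$. Equality holds only for the type whose support consists of the unit vectors, and for this type $C(\nu)=C(m)$. If $w\in\Aut(m)$ fixes $\nu$, it induces an element $w_\nu\in\Aut(\nu)$.

\begin{lemma}\label{lem:strata}
For $w\in\Aut(m)$ we have
\begin{equation}\label{eq:strata}
\tr\bigl(w\,|\,X(m)^\tw\bigr)=\sum_{\substack{\iota\nu=\nu\\ w\nu=\nu}}\tr\bigl(w_\nu\,|\,C(\nu)^\tw\bigr)
+\chi_c(\Spec L)\sum_{\substack{\iota\nu\ne\nu\\ w\nu=\nu}}\tr\bigl(w_\nu\,|\,C(\nu)\bigr),
\end{equation}
where the second sum contains one type from each pair $\{\nu,\iota\nu\}$. The terms with $w_\nu=1$ add up to $\chi_c$ of the twist of the fixed locus $X(m)^w$.
\end{lemma}
\begin{proof}
Consider the finite map
\[
X(\nu)\longrightarrow X(m),\qquad (D_d)_{d\in J_\nu}\longmapsto\Bigl(\sum_d d_iD_d\Bigr)_{i\in I}.
\]
It maps the geometric points of $C(\nu)$ bijectively to the functions of type $\nu$. It maps all other points to functions whose support has fewer than $|\nu|$ elements. So the functions of type $\nu$ form a locally closed stratum, and the map from $C(\nu)$ to this stratum is a finite universal homeomorphism.

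Filter $X(m)$ by the size of the support. This is a filtration by closed subsets, stable under $w$ and $\iota$, and each successive difference is a disjoint union of strata which are open and closed in it. After twisting, the pieces are indexed by the $\Gamma$-orbits of types, and we apply~\eqref{eq:add}. A piece which is moved by $w$ contributes nothing. If $w\nu=\iota\nu\neq\nu$, the piece is $C(\nu)\times\Spec L$ and $w$ acts on it as $\iota w\times\iota$, so it contributes nothing by~\eqref{eq:galois}. The other pieces give the terms of~\eqref{eq:strata}.

Finally, a function is fixed by $w$ exactly when all its values are. This means that $w\nu=\nu$ and $w_\nu=1$.
\end{proof}

\subsection*{Traces of permutations of the colours}
The next lemma is the only place where Theorem~\ref{thmC} is used.

\begin{lemma}\label{lem:cycles}
For $w\in\Aut(m)$ we have $\tr\bigl(w\,|\,X(m)^\tw\bigr)=\chi_c\bigl((X(m)^w)^\tw\bigr)$.
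\end{lemma}
\begin{proof}
Both sides are products over the orbits in $I$ of the abelian group generated by $w$ and $\iota$. We may therefore assume that this group of permutations is transitive, and hence simply transitive. Then $X(m)=V^I$ with $V=X(m_i)$. Let $r$ be the order of $w$. There are three cases.
\begin{itemize}
\item If $\iota$ acts trivially, then $w$ is the cyclic shift of $V^r$. By~\eqref{eq:shift}, both sides are $\chi_c(V)$.
\item If $\iota$ is not a power of $w$, then $I=\Z/r\times\Gamma$, and $w$ is the cyclic shift of $X(m)^\tw=(RV)^r$. Both sides are $\chi_c(RV)$.
\item If $r$ is even and $\iota=w^{r/2}$, then $I=\Z/r$. Pairing the colours $i$ and $i+r/2$ gives $X(m)^\tw=(RV)^{r/2}$, on which $w$ acts by
\[
(v_1,\dots,v_{r/2})\longmapsto(\tau v_{r/2},v_1,\dots,v_{r/2-1}).
\]
By~\eqref{eq:shift} and Theorem~\ref{thmC}, its trace is $\tr(\tau\,|\,RV)=\chi_c(V)$. The fixed locus is the diagonal $V$, on which $\Gamma$ acts trivially.\qedhere
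\end{itemize}
\end{proof}

\begin{proposition}\label{prop:vanish}
If $w\in\Aut(m)$ and $w\neq1$, then $\tr\bigl(w\,|\,C(m)^\tw\bigr)=0$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:strata} and~\ref{lem:cycles}, the terms of~\eqref{eq:strata} with $w_\nu\ne1$ add up to zero. One of them is $\tr(w\,|\,C(m)^\tw)$. The others belong to palettes of smaller weight, so they vanish by induction on the weight.
\end{proof}

\subsection*{Averaging without error terms}
Let $G=S_n\times\Gamma$. Then $Y=\Conf^n(X)\times\Spec L$ is a $G$-torsor over $C(n)$. If $\Gamma$ acts trivially on $A$, then $Y_A$ is the cover considered in Section~\ref{Sect2}. By a \emph{set of colourings} we mean a $G$-subset of $I^n$ for some finite $\Gamma$-set $I$. Products and $G$-subsets of sets of colourings are again sets of colourings.

Let $A$ be the orbit of a colouring in which the colour $i$ occurs $m_i\ge0$ times. The stabilizer of this colouring in $S_n$ is the Young subgroup $H=\prod S_{m_i}$. The normalizer of $H$ permutes the orbits of $H$. Hence the automorphisms of the $S_n$-set $S_n/H$ are the permutations of the support of $m$ which preserve $m$. We discard the unused colours and find two possibilities.
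\begin{enumerate}
\item[(a)] If $m$ is $\Gamma$-invariant, then $A$ is a single $S_n$-orbit, $Y_A=C(m)^\tw$, and $\Aut_G(A)=\Aut(m)$.
\item[(b)] Otherwise $A=S_n/H\times\Gamma$. Regarding $m$ as a palette with trivial action, we have $Y_A=C(m)\times\Spec L$ and $\Aut_G(A)=\Aut(m)\times\Gamma$.
\end{enumerate}
In both cases, every non-trivial automorphism of $A$ has trace zero on $Y_A$, by Proposition~\ref{prop:vanish} and~\eqref{eq:galois}. Proposition~\ref{prop:average} now gives the following.

\begin{cor}\label{cor:fubini}
For every set of colourings $A$ we have $\int_{C(n)}[Y_A]=\chi_c(Y_A)$.\qed
\end{cor}

\section{Computation for a twisted cycle}\label{Sect4}

We now prove Theorem~\ref{thmC}. Write $L=k(\sqrt a)$. Over $L$ the two sides agree by~\eqref{eq:shift}, so they have the same rank, and it suffices to compare their Witt classes.

\subsection*{Odd characteristic}
Assume that $p>1$. Passing to the perfect closure is injective on Witt rings, so we may assume that $k$ is perfect. The idea is to extend the trace of $\tau$ to an invariant of characters of arbitrary order.

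Let $F\supset k$ be a field and $\psi\colon\Gal(F^{\mathrm{sep}}/F)\to\Q/\Z$ a continuous character. Choose $d\geq1$ with $d\psi=0$, and let $1/d\in\frac1d\Z/\Z$ act on $V^d$ by the cyclic shift $\sigma_d$. Let $V^d[\psi]$ be the twist of $V_F^d$ by $\psi$. The shift descends to this variety, and we define
\[
\theta(\psi)\coloneqq\text{the Witt class of }\tr\bigl(\sigma_d\,|\,V^d[\psi]\bigr)\ \in\ \W(F).
\]

\begin{lemma}
The class $\theta(\psi)$ does not depend on $d$.
\end{lemma}
\begin{proof}
Group the coordinates of $V^{rd}$ according to their index modulo $r$, so that $V^{rd}=(V^d)^r$. Then $\sigma_{rd}$ becomes $(v_1,\dots,v_r)\mapsto(\sigma_dv_r,v_1,\dots,v_{r-1})$. The element $1/d$ acts by $\sigma_{rd}^r$, which is $\sigma_d$ on each factor. Hence $V^{rd}[\psi]=(V^d[\psi])^r$, and~\eqref{eq:shift} applies.
\end{proof}

The invariant $\theta$ commutes with extensions of fields over $k$, and $\theta(0)$ is the Witt class of $\chi_c(V)$. If $F$ contains a chosen primitive $d$-th root of unity, let $\kappa_d(z)$ denote the Kummer character of $z\in F^\times$. We have to show that
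\begin{equation}\label{eq:goal}
\theta(\kappa_2(a))=\theta(0).
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $k'$ be a finite extension of $k$.
\begin{enumerate}
\item[(i)] If a character $\psi$ over $k'(T)$ is unramified at a closed point of $\A^1_{k'}$, then the residue of $\theta(\psi)$ at this point is zero.
\item[(ii)] If $k'$ contains a primitive $d$-th root of unity, there are $\alpha,\beta\in\W(k')$ such that $\theta(\kappa_d(z))=\alpha+\beta\qf z$ for all fields $F\supset k'$ and all $z\in F^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $k'$ is perfect, the completion at the point is $k'$-isomorphic to $k''((\pi))$, where $k''$ is the residue field. An unramified character of this field comes from $k''$. So the image of $\theta(\psi)$ comes from $\W(k'')$.

(ii) The character $\kappa_d(T)$ is unramified on $\A^1\smallsetminus\{0\}$. Let $\beta$ be the residue of $\theta(\kappa_d(T))$ at $0$. By~(i) and Milnor's theorem, $\theta(\kappa_d(T))=\alpha+\beta\qf T$ for some $\alpha\in\W(k')$. Now embed $k'(T)$ into $F((\pi))$ by $T\mapsto z(1+\pi)$. The element $1+\pi$ is both a square and a $d$-th power, so the required identity holds in $\W(F((\pi)))$. By~\eqref{eq:Springer} it holds in $\W(F)$.
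\end{proof}

Fix a monic irreducible polynomial $P\in\F_p[T]$ of degree $2$, and put $d=p^2-1$. Adjoining the $P$-torsion of the Carlitz module to $\F_p(T)$ gives a cyclic extension with group $(\F_p[T]/P)^\times$, of order $d$. It is unramified outside $P$ and $\infty$. At $\infty$, its decomposition group and its inertia group are both equal to $\F_p^\times$ (see~\cite{Hayes} or~\cite[Chapter~12]{Rosen}).

Let $\omega$ be $(p-1)/2$ times a faithful character of this extension. At $\infty$ it is ramified of order $2$. Thus $\omega$ has the following properties:
\[
d\,\omega=0,\qquad \omega\text{ is unramified outside $P$ and $\infty$},\qquad \omega=\kappa_2(cT)\text{ over }\F_p((1/T)),
\]
for some $c\in\F_p^\times$.

\begin{proof}[Proof of~\eqref{eq:goal}]
Pull $\omega$ back to $k(T)$ and consider
\[
\Delta\coloneqq\theta\bigl(\omega+\kappa_2(a)\bigr)-\theta(\omega)\ \in\ \W(k(T)).
\]
By Lemma~\ref{lem:kummer}(i), the residue of $\Delta$ vanishes at each closed point of $\A^1_k$ which does not divide $P$.

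At a point dividing $P$, the residue field $k'$ contains $\F_{p^2}$, and hence a primitive $d$-th root of unity. Over the completion $F=k'((\pi))$, Kummer theory gives $\omega=\kappa_d(z)$ for some $z\in F^\times$, and then $\omega+\kappa_2(a)=\kappa_d(za^{d/2})$. As $4$ divides $d$, the element $a^{d/2}$ is a square. So $\Delta$ vanishes in $\W(F)$ by Lemma~\ref{lem:kummer}(ii), and its residue is zero here too.

Milnor's theorem now shows that $\Delta\in\W(k)$. Let $\alpha,\beta\in\W(k)$ be the classes given by Lemma~\ref{lem:kummer}(ii) for $\kappa_2$. Over $k((1/T))$ we have
\[
\Delta=\theta(\kappa_2(acT))-\theta(\kappa_2(cT))=\qf T\,\qf c\,(\qf a-1)\,\beta .
\]
Since $\Delta$ lies in the first summand of~\eqref{eq:Springer}, we conclude that $(\qf a-1)\beta=0$. But $(\qf a-1)\beta=\theta(\kappa_2(a))-\theta(\kappa_2(1))$, and $\kappa_2(1)=0$.
\end{proof}

\subsection*{Characteristic zero}
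Let $Z\subset V$ be closed with complement $U$. Then $RV$ is stratified by $RZ$, $RU$ and $Z\times U\times\Spec L$, and $\tau$ acts on the last piece as $1\times\iota$. By~\eqref{eq:add} and~\eqref{eq:galois}, the trace $\tr(\tau\,|\,RV)$ is additive in $V$. By resolution of singularities we may thus assume that $V$ is smooth, projective and connected, of dimension $r$ say.

The fixed scheme of $\tau$ is $V$, and $\tau$ acts by $-1$ on the conormal bundle. So~\eqref{eq:Hoyois} and Lemma~\ref{lem:pointwise} give $\tr(\tau\,|\,RV)=\qf{2^r}\chi_c(V)$. If $r$ is even, this is $\chi_c(V)$. If $r$ is odd, then $\chi_c(V)$ is a multiple of $h$~\cite{LR}, and $\qf2h=h$. This completes the proof of Theorem~\ref{thmC}.\qed

\section{From homology back to Euler characteristics}\label{Sect5}

We return to varieties over $k$. Let $s$ be an indeterminate. We apply Section~\ref{Sect3} after base change to
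\[
F=k(s),\qquad L=F(\sqrt s).
\]
An identity between elements of $\GW(k)[1/p]$, or of $\W(k)$, may be checked over $F$. Objects attached to a second variety $X'$ are marked with a prime.

\begin{theorem}\label{thm:rigid}
Let $X$ and $X'$ be varieties over $k$ with $\chi_c(X)=\chi_c(X')$. Then $\varepsilon_n(X)=\varepsilon_n(X')$ and $\chi_c(X(n))=\chi_c(X'(n))$ for all $n$.
\end{theorem}
\begin{proof}
We prove these two statements by induction on $n$, together with the equality
\begin{equation}\label{eq:induction}
\chi_c\bigl(C(m)^\tw\bigr)=\chi_c\bigl(C'(m)^\tw\bigr)
\end{equation}
for all palettes of weight $n$. For $n\le1$ everything follows from the hypothesis, so let $n\ge2$. Formula~\eqref{eq:strata} with $w=1$ and the induction hypothesis show that for $|m|=n$
\begin{equation}\label{eq:difference}
\chi_c\bigl(C(m)^\tw\bigr)-\chi_c\bigl(C'(m)^\tw\bigr)=\chi_c\bigl(X(m)^\tw\bigr)-\chi_c\bigl(X'(m)^\tw\bigr).
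\end{equation}

\smallskip
\emph{Step 1: several colours.} If the palette has at least two colours, then $X(m)^\tw$ is a product of varieties $X(j)_F$ and $R(X(j)_F)$ with $j<n$. So the right-hand side of~\eqref{eq:difference} vanishes, by the induction hypothesis and Lemma~\ref{lem:norm}. This proves~\eqref{eq:induction} for such palettes. Combining it with Corollary~\ref{cor:fubini} and the description (a), (b) of the orbits, we obtain
\begin{equation}\label{eq:nonconstant}
\int_{C(n)_F}[Y_A]=\int_{C'(n)_F}[Y'_A]\qquad\text{if $A$ consists of non-constant colourings.}
\end{equation}
Each $B_j$ is a set of colourings by two colours on which $\Gamma$ acts trivially. If $A$ consists of non-constant colourings, then so does $A\times B_j$, for every $0\le j\le n$.

\smallskip
\emph{Step 2: an invariant of odd rank.} Put $\delta=\varepsilon_n(X)-\varepsilon_n(X')$ and consider the ideal
\[
\mathfrak a=\{q\in\cI_n\;:\;\delta(q\,\cI_n)=0\}.
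\]
By Lemma~\ref{lem:basis}, an invariant $q$ lies in $\mathfrak a$ as soon as $\delta(qb_j)=0$ for all $j$. We claim that $q_A\in\mathfrak a$ for some $S_n$-set $A$ of odd cardinality.

If $n$ is not a power of $2$, then $\binom ni$ is odd for some $0<i<n$. By~\eqref{eq:nonconstant}, applied to the sets $B_i\times B_j$, we can take $A=B_i$.

Suppose that $n$ is a power of $2$. Let $B\subset\Gamma^n$ be the set of colourings in which both elements of $\Gamma$ occur $n/2$ times, with $\iota$ interchanging the two colours. Put $A=B/\Gamma$. Its cardinality $\frac12\binom n{n/2}$ is odd. The set $B_{n/2}$ is the same $S_n$-set as $B$, but with trivial action of $\Gamma$. So $Y_{B_{n/2}}\to Y_A$ is a double cover, and $Y_B\to Y_A$ is its twist by $\sqrt s$.

Consider a point of $C(n)_F$, and let $D$ be the \'etale algebra of the fibre of $Y_A$. The fibres of the two double covers are $D[\sqrt f\,]$ and $D[\sqrt{sf}\,]$ for some $f\in D^\times$. Their trace forms are
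\[
\qf2\Tr_D\qf1+\Tr_D\qf{2f}\qquad\text{and}\qquad\qf2\Tr_D\qf1+\qf s\Tr_D\qf{2f}.
\]
Hence $[Y_B]$ has the same value at every point as
\[
\qf2[Y_A]+\qf s\bigl([Y_{B_{n/2}}]-\qf2[Y_A]\bigr).
\]
We multiply by $[Y_{B_j}]$, integrate, and subtract the corresponding expression for $X'$. By Lemma~\ref{lem:pointwise} and by~\eqref{eq:nonconstant} for $B\times B_j$, we get
\[
0=\qf2\,\delta(q_Ab_j)+\qf s\,\delta\bigl((b_{n/2}-\qf2q_A)\,b_j\bigr)\quad\text{in }\W(k(s)).
\]
Both values of $\delta$ lie in $\W(k)$. By~\eqref{eq:Springer} for $k((s))$, they vanish separately. Thus $q_A\in\mathfrak a$, as claimed.

\smallskip
\emph{Step 3: one colour.} Let $r=|A|$. Every quadratic form $q$ of rank $r$ satisfies Lewis's identity~\cite{Lewis}
\[
\prod_{i=0}^r(q-r+2i)=0.
\]
Indeed, after diagonalization $q$ is the image of the sum of the $r$ standard generators in the group ring $\Z[(\Z/2)^r]$, and the characters take the values $r-2i$ on this sum. Since $r$ is odd, the constant term of the polynomial is odd. Applying the identity to $q_A$ shows that $\mathfrak a$ contains an odd integer. As $\W(k)$ has no odd torsion, $\delta=0$.

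In particular $\delta(1)=0$, so $\chi_c(C(n))-\chi_c(C'(n))$ has Witt class zero. By~\eqref{eq:difference} this difference equals $\chi_c(X(n))-\chi_c(X'(n))$, which has rank zero by~\eqref{eq:Macdonald}. Hence both differences vanish, and the induction is complete.
\end{proof}

\section{Closed formulas}\label{Sect6}

Let $C(i,j)$ be the space of configurations of $i+j$ distinct points of $X$, of which $i$ have a first colour and $j$ a second. By Corollary~\ref{cor:fubini} over $k(s)$, the identification~\eqref{eq:transform} gives
\begin{equation}\label{eq:twocolours}
\sum_{n\ge0}\varepsilon_n(X)=\sum_{i,j\ge0}\chi_c\bigl(C(i,j)\bigr)\,u^iv^j\quad\text{in }\W(k)[[u,v]].
\end{equation}

\begin{lemma}\label{lem:dimzero}
Formulas~\eqref{eq:A} and~\eqref{eq:B} hold for $\Spec k$ and for $P_a=\Spec k[T]/(T^2-a)$, where $a\in k^\times$.
\end{lemma}
\begin{proof}
For a point the left-hand sides are $(1-t)^{-1}$ and $1+x$, and $\E(1;z)=1$.

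For $P_a$ put $q=\chi_c(P_a)=\qf2+\qf{2a}$. Since $2\qf2=2$, we have $\qf2(q-2)=\qf a-1$. As $\gamma_z(\qf a-1)=1+(\qf a-1)z$, definition~\eqref{eq:E} gives
\[
\E(q;z)=1+(q-2)z .
\]
The scheme $P_a(n)$ consists of $\lceil n/2\rceil$ copies of $P_a$, and of one more rational point if $n$ is even. So the left-hand side of~\eqref{eq:A} is
\[
\frac1{1-t^2}+\frac{q\,t}{(1-t)(1-t^2)}=\frac1{(1-t)^2}\Bigl(1+(q-2)\frac t{1+t}\Bigr).
\]
By~\eqref{eq:twocolours}, the left-hand side of~\eqref{eq:B} is
\[
1+u^2+v^2+q\,(u+v+uv)=(1+x)^2+(q-2)(x+y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Both sides of~\eqref{eq:A} have constant term $1$ and turn disjoint unions into products. The same is true for~\eqref{eq:B}, by~\eqref{eq:twocolours}. The identity
\[
\qf a=\chi_c(P_{2a})-\chi_c(P_2)+1
\]
shows that $\GW(k)$ is generated as a group by $1$ and the classes $\chi_c(P_a)$. Hence there are finite disjoint unions $Z$ and $Z'$ of rational points and schemes $P_a$ such that $\chi_c(X\sqcup Z)=\chi_c(Z')$. The two formulas hold for $Z$ and $Z'$ by Lemma~\ref{lem:dimzero}. By Theorem~\ref{thm:rigid} they hold for $X\sqcup Z$. Dividing by the series of $Z$ gives them for $X$.

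If $\chi_c(X)=0$, the right-hand side of~\eqref{eq:A} is $1$, which is the conjecture of Bejleri and McKean. Finally, $\sum a_n(q)t^n$ and $(1-t)^{-\rk q}\,\E(q;t/(1+t))$ are both homomorphisms in $q$. They agree on the generators above, by Lemma~\ref{lem:dimzero} and the zero-dimensional case~\cite[Theorem~1.4]{PP}. So they are equal, and $\chi_c(X(n))=a_n(\chi_c(X))$ with $a_n$ as in~\eqref{eq:PP}.
\end{proof}

Bejleri and McKean were led to their conjecture by G\"ottsche's formula. For a smooth quasi-projective surface $X$ they showed that $\sum\chi_c(\Hilb^nX)\,t^n$ is the product over $r\ge1$ of the series $\sum_n\chi_c(X(n))\,t_r^n$, where $t_r=\qf{-1}^{r-1}t^r$~\cite[Theorem~1.3]{BM}. Substituting~\eqref{eq:A} makes this explicit.

\begin{cor}
For a smooth quasi-projective surface $X$ over a field of characteristic $\ne2$,
\[
\sum_{n\ge0}\chi_c(\Hilb^nX)\,t^n=\prod_{r\ge1}(1-t_r)^{-e(X)}\;\E\Bigl(\chi_c(X);\frac{t_r}{1+t_r}\Bigr).
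\]
\end{cor}

\end{document}
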